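\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\lrb}[1]{\left\llbracket #1 \right\rrbracket}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bo}{\mathbf{o}}
\DeclareMathOperator{\idd}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\HOM}{HOM}

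\title{The flip symmetry on colored Khovanov--Rozansky homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Turning a link diagram over induces the flip map on its Khovanov--Rozansky complex. We prove that this map is homotopic to the identity for colored, equivariant $\gl_N$ homology over $\Z$, for every $N$ and all exterior labels. This extends Yang's theorem for uncolored links. When several different labels occur, the signs of the Reidemeister maps must be chosen suitably, and we show that this proviso cannot be dropped. The main step is that conjugation by the half twist is naturally equivalent to a signed reflection on the whole $2$-category of $\gl_N$ foams. It also yields the flip theorem up to sign for knotted webs, and the sweep-around property for colored links.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

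\section{Introduction}

A symmetry of a diagram can often act on a homological invariant in two ways: by transporting the construction, or through the cobordism that the symmetry traces out. The discrepancy between a formal and a geometric identification is a possible source of new invariants. The model is the involution of Hendricks and Manolescu on Heegaard Floer homology \cite{HM}.

For quantum link homologies, the basic example is the \emph{flip symmetry}, which turns a diagram over. It goes back to Viro and was used by Lipshitz and Sarkar \cite{LS}. Chen and Yang \cite{CY} showed that the resulting involution is trivial on Khovanov homology over $\mathbb{F}_2$. Yang \cite{Yang} extended this to uncolored $\gl_N$ homology \cite{KR} over $\Z$, by a long computation in Soergel calculus. He proposed the colored theory \cite{Wu,Yon,QR} as the next case, and he also predicted a flip theorem for planar webs \cite[Remark 6.3]{Yang}. We treat both here.

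Fix $N\ge 1$. A \emph{colored} link is an oriented link whose components carry labels in $\{1,\dots,N\}$, and $\lrb{\cdot}$ denotes the colored equivariant $\gl_N$ complex over $\Z$ of \cite{ETW}. The homotopy equivalence attached to a Reidemeister move is unique up to sign. A \emph{normalization} is a choice of these signs that makes $\lrb{\cdot}$ functorial for tangle cobordisms. One normalization is constructed in \cite{ETW}.

Let $D$ be a diagram, and let $D^*$ be the diagram obtained by rotating the link by $\pi$ about an axis in the projection plane. There are two maps
\[\rho,\eta\colon\lrb{D}\to\lrb{D^*}.\]
The first is induced by the trace of the rotation. The second reflects webs and foams, with signs given in Section~\ref{sec:flip}, and does not depend on the normalization. The \emph{flip map} is $\kappa=\eta^{-1}\circ\rho$.

\begin{thm}\label{thm:main}
The flip map on colored $\gl_N$ homology over $\Z$ has the following properties.
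\begin{enumerate}[(1)]
\item For every normalization and every colored link diagram, $\kappa\simeq\pm\idd$. The sign is $+$ if all components have the same label.
\item There is a normalization for which $\kappa\simeq\idd$ for every colored link diagram. It can be obtained from any given normalization by changing the signs of some Reidemeister II and III maps that involve different labels.
\item For any labels $a\neq b$, there is a normalization for which $\kappa\simeq-\idd$ on the positive Hopf link labeled $a,b$.
\end{enumerate}
\end{thm}

When all labels are $1$, part (1) is \cite[Theorem 1.1]{Yang}. Part (3) shows that (2) cannot hold for all normalizations.

We deduce Theorem~\ref{thm:main} from a local statement, which allows boundary points, trivalent vertices, and arbitrary labels and orientations. Write $\Delta_\ba$ for the complex of the half twist on a sequence $\ba$ of labeled, oriented points, and write $\dagger$ for the signed reflection of foams from \cite{Yang}.

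\begin{thm}\label{thm:local}
After suitable grading shifts of the half twists, there are homotopy equivalences
\[\psi_C\colon\Delta_\bb\,C\to C^\dagger\Delta_\ba\]
for all bounded complexes $C$ of webs from $\ba$ to $\bb$. Up to homotopy, they are natural in $C$ and compatible with stacking. For every knotted web diagram $T$, the map $\rho_T$ that pushes the half twist through $T$ is homotopic to $\pm(\alpha_T1)\circ\psi_{\lrb{T}}$, where $\alpha_T\colon\lrb{T}^\dagger\to\lrb{T^*}$ is the identification of Lemma~\ref{lem:alpha}. In particular, $\kappa\simeq\pm\idd$ for every closed knotted web.
\end{thm}

We give two applications, both for the normalization constructed in the proof of Theorem~\ref{thm:main}(2). The first concerns the \emph{sweep-around move}, in which the closing arc of a $(1,1)$-tangle travels once around the tangle. This is the extra movie move needed for functoriality in $S^3$. Morrison, Walker and Wedrich \cite{MWW} verified it for uncolored links by a different method.

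\begin{cor}\label{cor:sweep}
For every colored $(1,1)$-tangle, the sweep-around move induces a map homotopic to the identity.
\end{cor}

The second is a colored form of the comparison of symmetric diagrams in \cite{CY} and \cite[Corollary 1.2]{Yang}. Let a colored link be preserved, up to orientation, by a rotation $\tau$ of order two. Let $D_t$ be a diagram with the axis in the projection plane, and let $D_i$ be one with the axis perpendicular to it. Then $\tau$ acts on resolutions by $\eta\colon\lrb{D_t}\to\lrb{D_t^*}$ and by the planar rotation $\gamma_*\colon\lrb{D_i}\to\lrb{\gamma D_i}$. The two targets are the original diagrams with orientations transported by $\tau$.

\begin{cor}\label{cor:involutive}
Let $\varphi\colon\lrb{D_t}\to\lrb{D_i}$ be induced by an isotopy through links symmetric about a moving axis. Let $\varphi^\tau$ be induced by the same isotopy with the transported orientations. Then $\varphi^\tau\circ\eta\simeq\gamma_*\circ\varphi$.
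\end{cor}

As in \cite{CY,Yang}, we realize the flip by moving a half twist through the diagram, and we reduce to planar webs by a filtration argument. The difference lies in the treatment of planar webs, where we compute no chain maps. Each generating foam spans the lowest degree of its morphism space, so conjugation by the half twist sends it to its reflection up to sign. This is in the spirit of Bar-Natan's argument for simple tangles \cite{BN}. To control the signs, we use the fact that every embedded foam has a preferred coloring, given by its Alexander numbering modulo $N$. Parallel foams share this coloring on their boundary, and this forces their signs to agree.

For uncolored braids, that is, in the Hecke category, the naturality of half twist conjugation is due to Elias and Hogancamp \cite{EH1,EH2}. Our Lemma~\ref{lem:lift} is a form of their lifting lemma. The idempotents we use come from Rose and Wedrich \cite{RoseW}, and reading off signs from a single coloring is the method of Blanchet \cite{Bla} and of \cite{ETW}.

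\subsection*{Further directions}
We do not determine whether the particular signs chosen in \cite{ETW} already satisfy Theorem~\ref{thm:main}(2) for links with different labels. We also neither use nor prove functoriality for knotted foams in $4$-space. For this reason, $\rho_T$ is defined only up to sign when $T$ has vertices.

\subsection*{Organization of the paper}
Section~\ref{sec:bg} collects the background and two facts about colorings, and Section~\ref{sec:flip} defines the flip map. We flip planar webs in Section~\ref{sec:planar} and prove Theorem~\ref{thm:local} in Section~\ref{sec:cob}. Section~\ref{sec:signs} determines the signs and proves Theorem~\ref{thm:main}. The corollaries are proved in Section~\ref{sec:app}.

\section{Background}\label{sec:bg}

\subsection{Foams and colored link homology}

Let $R=\Z[X_1,\dots,X_N]$, with $\deg X_i=2$, and let $\KK$ be its fraction field. Theorem~\ref{thm:main} passes to any $R$-algebra by extension of scalars.

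\subsubsection*{Webs and foams}
We use the webs and foams of \cite[Section 2]{ETW}, with labels in $\{1,\dots,N\}$. Webs lie in the strip $\RR\times[0,1]$ and are read upward. An \emph{object} $\ba$ is a finite sequence of labeled points, each oriented up or down, and $1_\ba$ is its identity web. Two webs $W,W'\colon\ba\to\bb$ are called \emph{parallel}. Foams are embedded in the strip times an interval. A facet of label $a$ may be decorated by a symmetric polynomial in $a$ variables.

Juxtaposition denotes stacking: $UV$ is $U$ on top of $V$, and likewise for foams, complexes and chain maps. The symbol $\circ$ denotes composition of morphisms, and $1$ denotes an identity morphism.

A \emph{coloring} $c$ of a web or foam assigns an $a$-subset of $\{1,\dots,N\}$ to each edge or facet of label $a$. At each vertex or seam, the thick set must be the union of the two thin sets. The Robert--Wagner evaluation \cite{RW} of a closed foam is $\langle F\rangle=\sum_c\langle F,c\rangle\in R$, where
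\begin{equation}\label{eq:RW}
\langle F,c\rangle=(-1)^{\sum_i i\chi(F_i)/2+\sum_{i<j}\theta^+_{ij}}\,\frac{P(F,c)}{\prod_{i<j}(X_i-X_j)^{\chi(F_{ij})/2}}.
\end{equation}
Here $P(F,c)$ is the product of the decorations, each evaluated on the variables in the color of its facet. The surface $F_i$ consists of the facets whose color contains $i$, and $F_{ij}$ of those whose color contains exactly one of $i,j$. The number $\theta_{ij}^+$ counts the seam circles along which $i$ and $j$ separate in the positive cyclic order.

The graded module $\Hom(W,W')$ is spanned by the foams from $W$ to $W'$. A linear combination is zero exactly when all its closures evaluate to zero. For a closed web $\Gamma$ we put $\lrb{\Gamma}=\Hom(\emptyset,\Gamma)$. Up to a shift, $\Hom(W,W')$ is the module $\lrb{\overline W\cup W'}$ of the closed web that bounds these foams.

By \cite[Section 3]{RW}, $\lrb{\Gamma}$ is free and its graded rank is the MOY polynomial of $\Gamma$. In particular, its rank is the number of colorings of $\Gamma$. Circle removal, digon removal and associativity lift to isomorphisms, given by decorations of the evident foams.

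\subsubsection*{Link homology}
An upward crossing with labels $a,b$ is assigned its Rickard complex \cite[Section 3]{ETW}. The terms are ladder webs $W_0,\dots,W_{\min(a,b)}$, with $W_k$ in homological degree $\pm k$. The web $W_k$ has an edge of label $\max(a,b)+k$, and is omitted if this exceeds $N$. The \emph{simple resolution} $W_0$ has a single rung, of label $|a-b|$. Its $q$-shift depends only on $\{a,b\}$ and the sign of the crossing.

A \emph{knotted web diagram} $T$ may have both crossings and trivalent vertices. Its complex $\lrb{T}$ is the planar tensor product of the local complexes. We drop the brackets inside products. We write $\HOM(C,C')$ for the module of homotopy classes of chain maps of all bidegrees.

The following is recorded over $\Z$ in \cite[Section 2.4, in particular Theorem 2.14]{Wang}. It builds on \cite{Wu,QR}, \cite[Theorem 3.5]{ETW} and \cite[Proposition 5.7]{RoseW}.

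\begin{thm}\label{thm:invariance}
The complex $\lrb{T}$ is invariant up to homotopy equivalence under Reidemeister moves. Up to a grading shift, it is also invariant under sliding a vertex over or under a strand (\emph{fork slides}) and under twisting the two thin legs of a vertex (\emph{fork twists}). The chain maps given by a decoration on a strand before and after a crossing are homotopic.
\end{thm}

In particular, the complex of a braid is invertible under stacking, whatever the orientations of its strands.

\subsubsection*{Functoriality}
Births, deaths and saddles are assigned the corresponding foams. We use the following two results in their integral form \cite[Remark 4.8]{ETW}.

\begin{thm}[{\cite[Theorem 4.5]{ETW}}]\label{thm:functoriality}
The signs of the Reidemeister maps can be chosen so that movies of isotopic colored tangle cobordisms induce homotopic chain maps.
\end{thm}

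\begin{lem}[{\cite[Lemma 4.6]{ETW}}]\label{lem:simpletangle}
If $T$ is one side of a Reidemeister move, then the homotopy classes of endomorphisms of $\lrb{T}$ of bidegree $(0,0)$ form $\Z\cdot\idd$.
\end{lem}

\subsection{Words and simple foams}

A \emph{letter} is a cup, a cap, an upward merge, an upward split or an upward crossing, with any vertical strands on either side. A \emph{word} is a product of letters, and the empty product is $1_\ba$. Every diagram is planar isotopic to a word. From now on, webs are crossingless words.

Call an undecorated foam $H\colon W\to W'$ \emph{simple} if it is isotopic to a disjoint union of cones over circles, theta webs and tetrahedral webs. For example, the identity foams of $1_\ba$ and of a crossingless letter are simple.

\begin{lem}\label{lem:simplefoam}
\begin{enumerate}[(1)]
\item If $H\colon W\to W'$ is simple, then the lowest nonzero graded piece of $\Hom(W,W')$ is $\Z\cdot H$.
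\item Every undecorated foam is isotopic to a composition of foams $1_U\,H\,1_V$ with $H$ simple. Any decoration of it can be placed on identity foams of webs $1_\ba$ that lie between letters of the intermediate words.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Reduce $\partial H$ to the empty web by associativity, digon removal and circle removal. The corresponding isomorphisms show that the free module $\Hom(W,W')$ is spanned by decorations of $H$. Nonconstant decorations raise the degree.

(2) A foam in general position is a movie of planar isotopies and local events \cite[Remark 2.11]{ETW}. The events are critical points of facets, critical points of seams, and singular vertices. These are cones over a circle, a theta web and a tetrahedral web, respectively. After an isotopy, each event takes place in a horizontal band in which the rest of the web is vertical.

An isotopy between words is a sequence of three kinds of moves: exchanging the heights of two unconnected adjacent letters, creating or canceling a zigzag, and giving a vertex a full turn. Their traces are simple. Finally, every facet meets an edge of some intermediate word, and every such edge meets a level between letters.
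\end{proof}

\subsection{Colorings}

For an $a$-subset $I\subset\{1,\dots,N\}$, consider the following decoration with coefficients in $\KK$:
\[e_I=\frac{\prod_{k=1}^a\prod_{j\notin I}(x_k-X_j)}{\prod_{i\in I}\prod_{j\notin I}(X_i-X_j)}.\]
It takes the value $1$ on $I$ and $0$ on every other $a$-subset. Given an undecorated foam $H$ with a coloring $c$, let $H_c$ be $H$ with the decoration $e_{c(f)}$ on each facet $f$.

In the evaluation of a closure of $H_c$, only colorings that extend $c$ contribute. Hence every decoration of $H$ is a $\KK$-linear combination of the $H_c$. Moreover
\begin{equation}\label{eq:nonzero}
H_c\neq0,
\end{equation}
because the double of $H_c$ evaluates to a single nonzero term of the form \eqref{eq:RW}. For a coloring $c$ of a web $W$, put $e_c=(1_W)_c$. These are orthogonal idempotents with sum $1_W$.

\begin{lem}\label{lem:lines}
Let $c$ and $c'$ be colorings of parallel webs $W$ and $W'$ that agree at the boundary points. Then $e_{c'}(\Hom(W,W')\otimes\KK)e_c$ is one-dimensional. Nonzero elements of these lines are isomorphisms between the colored summands.
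\end{lem}

\begin{proof}
The space is spanned by the elements $H_{\tilde c}$ with $\tilde c$ extending $c$ and $c'$. Let $F,F'$ be two of these, and let $G,G'$ be two colored foams that close them up. We claim that
\[\langle F\cup G\rangle\langle F'\cup G'\rangle=\langle F\cup G'\rangle\langle F'\cup G\rangle.\]
The surfaces in \eqref{eq:RW} are glued along circles, so their Euler characteristics have the same sum on both sides.

Now fix $i<j$. The positive seam arcs of $F,F',G,G'$ define bijections $f,f',g,g'$ from the positive merges of the boundary web to its positive splits. The arcs of $F\cup G$ form one circle for each cycle of $g^{-1}f$. The parity of the number of cycles is determined by the sign of this permutation, and
\[\operatorname{sgn}(g^{-1}f)\operatorname{sgn}(g'^{-1}f')=\operatorname{sgn}(g'^{-1}f)\operatorname{sgn}(g^{-1}f').\]
Seam circles that miss the boundary occur equally often on both sides. This proves the claim.

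Thus the pairing has rank at most one, and each space has dimension at most one. The dimensions add up to the number of colorings of $\overline W\cup W'$, which is the number of pairs $(c,c')$. So each dimension is one. By \eqref{eq:nonzero}, a composition of nonzero elements of these lines is nonzero, which gives the last assertion.
\end{proof}

The next observation uses that foams are embedded.

\begin{lem}\label{lem:balanced}
Every web and every foam has a preferred coloring, called \emph{balanced}. The balanced coloring of a foam restricts to the balanced colorings of its source and target. Balanced colorings of parallel webs agree at the boundary points, and they are compatible with stacking.
\end{lem}

\begin{proof}
Weighted by its labels, a foam is an integral relative $2$-cycle in a $3$-ball. So there is a unique locally constant function $h$ on its complement that vanishes far to the left and increases by $a$ across each facet of label $a$, in the direction of the coorientation.

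Color a facet that separates the values $m$ and $m+a$ by $\{m+1,\dots,m+a\}$ modulo $N$. This set has $a$ elements, since $a\le N$. Around a seam the values of $h$ are $m$, $m+a$ and $m+a+b$, so the union condition holds. The same rule applies to webs, and the compatibilities follow from the uniqueness of $h$.
\end{proof}

By Lemmas~\ref{lem:lines} and~\ref{lem:balanced}, $\Hom(W,W')\neq0$ for any two parallel webs.

We need one more coloring, this time for a tangle diagram $T$. Let $e_T$ be the idempotent chain map that puts $e_{\{1,\dots,a\}}$ on every arc of label $a$ between crossings. Its image in $\lrb{T}\otimes\KK$ is the \emph{nested summand}. Only $\max(a,b)$ colors enter a crossing with labels $a,b$, so the resolutions $W_k$ with $k>0$ contribute nothing. The nested summand is therefore a single colored web in homological degree $0$, obtained by taking the simple resolution everywhere.

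The \emph{nested component} of a chain map $g\colon\lrb{T}\to\lrb{T'}$ is $e_{T'}ge_T$. It depends only on the homotopy class of $g$. Decorations slide through crossings, so Reidemeister maps commute with the idempotents $e_T$ up to homotopy. Hence they have nonzero nested components. So do births, deaths and saddles, by \eqref{eq:nonzero}.

\section{The flip symmetry}\label{sec:flip}

We flip about the vertical axis of the strip. The \emph{flip} $T^*$ of a diagram is obtained by reflecting it in this axis and exchanging over and under at each crossing. Crossing signs are preserved. If $T\colon\ba\to\bb$, then $T^*\colon\ba^*\to\bb^*$, where $\ba^*$ is the reversed sequence. Let $\Delta_\ba\colon\ba\to\ba^*$ be the half twist braid that is positive when all strands point up.

\begin{con}\label{con:rho}
Let $E\colon\ba\to\bb$ be a letter. Turning over the band that contains $E$ is an isotopy from $\Delta_\bb E$ to $E^*\Delta_\ba$. It is realized by Reidemeister moves and, if $E$ has a vertex, by fork slides and a fork twist. Theorem~\ref{thm:invariance} gives a homogeneous homotopy equivalence
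\[\rho_E\colon\Delta_\bb E\to E^*\Delta_\ba.\]
Extend to words by $\rho_{1_\ba}=\idd$ and $\rho_{UV}=(1\rho_V)\circ(\rho_U1)$.
\end{con}

For a link diagram $D$, the map $\rho_D\colon\lrb{D}\to\lrb{D^*}$ is the one induced by the trace of the rigid rotation. Indeed, the movie rotates the horizontal plane at height $y$ by an angle $f_t(y)$, where $f_t$ is a smoothed step function from $0$ to $\pi$ whose jump travels down through $D$. This family is linearly homotopic to $f_t\equiv\pi t$, so Theorem~\ref{thm:functoriality} applies. The same holds for a $(1,1)$-tangle with its ends on the axis.

\begin{lem}\label{lem:letter}
For a letter $E$, two homogeneous homotopy equivalences from $\lrb{E}$, or from $\Delta_\bb E$, to the same complex are homotopic up to sign.
\end{lem}

\begin{proof}
Since braids are invertible, $\HOM(\Delta_\bb E,\Delta_\bb E)\cong\HOM(E,E)$. This ring is $\End(E)$ if $E$ is crossingless and $\End(1_\ba)$ otherwise. By Lemma~\ref{lem:simplefoam}(1), it is nonnegatively graded, with $\Z\cdot\idd$ in degree zero. So its homogeneous units are $\pm\idd$.
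\end{proof}

We now recall Yang's signed reflection. For a web or foam $\Sigma$, let $\Sigma_{\ge j}$ be the closure of the union of its edges or facets of label at least $j$, and put
\[\omega(\Sigma)=\sum_{j\ge1}(j-1)\chi(\Sigma_{\ge j}).\]
For a foam $H\colon W\to W'$ with reflection $H^*$, put
\[\delta(H)=\omega(H)-\omega(W),\qquad H^\dagger=(-1)^{\delta(H)}H^*.\]
By \cite[Proposition 3.4]{Yang}, which allows arbitrary labels, the assignments $W\mapsto W^*$ and $H\mapsto H^\dagger$ define an $R$-linear, degree-preserving involutive functor on foams. It respects stacking and other planar compositions for all boundary labels. This is because a labeled point and its product with an interval have the same $\omega$, so that $\delta$ is additive. We apply $\dagger$ to complexes termwise.

\begin{lem}\label{lem:alpha}
For a crossing $X$, there is a homotopy equivalence $\alpha_X\colon\lrb{X}^\dagger\to\lrb{X^*}$ of bidegree $(0,0)$ that is the identity on the simple resolution. It is unique up to homotopy, and $\alpha_{X^*}\circ\alpha_X^\dagger\simeq\idd$.
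\end{lem}

The proof is postponed to Section~\ref{sec:cob}. For any diagram $T$, let $\alpha_T\colon\lrb{T}^\dagger\to\lrb{T^*}$ be the tensor product of these maps. For a tangle $T$ that is closed or has one vertical end at the top and one at the bottom, put
\[r(T)=\sum_K\binom{a_K}{2}\operatorname{rot}(K)\pmod 2.\]
Here $K$ runs over the components, $a_K$ is the label of $K$, and $\operatorname{rot}(K)$ is the rotation number of its projection.

\begin{defn}\label{def:eta}
For a colored link diagram $D$, let $\eta_D\colon\lrb{D}\to\lrb{D^*}$ be the chain map
\[\eta_D[F]=(-1)^{r(D)}\alpha_D[F^\dagger],\]
where $F$ is a foam from $\emptyset$ to a resolution of $D$. For a closed knotted web, use the same formula without the factor $(-1)^{r(D)}$. The \emph{flip map} is $\kappa=\eta^{-1}\circ\rho$.
\end{defn}

If all labels are $1$, then $r=0$ and $\alpha_D$ is the sign rule of \cite[Section 3]{Yang}, so we recover the map studied there.

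\begin{exmp}
The factor $(-1)^{r(D)}$ is necessary. Let $D$ be a circle of label $a$, and let $F$ be the disk that it bounds. Functoriality gives $\rho[F]=[F^*]$, whereas $F^\dagger=(-1)^{\binom a2}F^*$. Without the factor, the two maps would already differ on the unknot of label $2$.
\end{exmp}

\section{Planar webs}\label{sec:planar}

In this section all words are crossingless.

\begin{thm}\label{thm:planar}
After shifting the gradings of the complexes $\Delta_\ba$ with $\ba\ne\emptyset$, there are homotopy equivalences $\psi_W=\pm\rho_W\colon\Delta_\bb W\to W^*\Delta_\ba$ of bidegree $(0,0)$ with the following properties.
\begin{enumerate}[(1)]
\item For every foam $H\colon W\to W'$, we have $\psi_{W'}\circ(1H)\simeq(H^\dagger1)\circ\psi_W$.
\item We have $\psi_{UV}\simeq(1\psi_V)\circ(\psi_U1)$ and $\psi_{1_\ba}=\idd$.
\end{enumerate}
In particular, $\psi_\Gamma[F]=[F^\dagger]$ for a closed web $\Gamma$ and a foam $F\colon\emptyset\to\Gamma$.
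\end{thm}

Let $W,W'\colon\ba\to\bb$ be parallel webs. Since half twists are invertible, stacking with them gives isomorphisms
\[\Hom(W,W')\cong\HOM(\Delta_\bb W,\Delta_\bb W'),\qquad \Hom(W^*,W'^*)\cong\HOM(W^*\Delta_\ba,W'^*\Delta_\ba).\]
So there is a unique $R$-linear automorphism $\Phi$ of $\Hom(W,W')$ such that
\begin{equation}\label{eq:Phi}
\rho_{W'}\circ(1H)\simeq(\Phi(H)^\dagger1)\circ\rho_W.
\end{equation}
It is homogeneous of bidegree $\deg\rho_{W'}-\deg\rho_W$. The module $\Hom(W,W')$ is nonzero, lies in homological degree $0$, and is bounded below in $q$-degree. So this bidegree is $(0,0)$.

Thus $\deg\rho_W$ depends only on $\ba$ and $\bb$, and it is additive under stacking. Call two objects equivalent if there is a web between them. Choose a base object $\bo$ in each class, taking $\emptyset$ in its own class. Leave $\Delta_\bo$ unshifted, and shift each other $\Delta_\ba$ so that the maps $\rho_W$ for $W\colon\bo\to\ba$ have bidegree $(0,0)$. By additivity, all maps $\rho_W$ then have bidegree $(0,0)$. We keep these shifts from now on. They cancel in $\rho_D$ for a closed diagram $D$, up to an overall sign.

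\begin{prop}\label{prop:scalar}
The map $\Phi$ acts on $\Hom(W,W')$ as a sign $s(W,W')$, and
\[s(W,W'')=s(W,W')\,s(W',W'').\]
\end{prop}

\begin{proof}
By \eqref{eq:Phi} and Construction~\ref{con:rho}, $\Phi$ respects composition, and $\Phi(1_UH1_V)=1_U\Phi(H)1_V$. It fixes the decorated identity foams of $1_\ba$, because decorations slide through $\Delta_\ba$. It preserves degrees, so Lemma~\ref{lem:simplefoam}(1) gives $\Phi(H)=\pm H$ for every simple foam $H$.

Now let $H\colon W\to W'$ be any undecorated foam, and decompose it as in Lemma~\ref{lem:simplefoam}(2). We obtain a sign $s(H)$ such that $\Phi$ multiplies \emph{every} decoration of $H$ by $s(H)$.

Extend scalars to $\KK$, and let $c$ and $c'$ be the balanced colorings of $W$ and $W'$. The map $\Phi$ fixes $e_c$ and $e_{c'}$. So it acts on the line $e_{c'}(\Hom(W,W')\otimes\KK)e_c$ of Lemma~\ref{lem:lines} by some scalar $s(W,W')$. Let $\tilde c$ be the balanced coloring of $H$. By Lemma~\ref{lem:balanced} and \eqref{eq:nonzero}, $H_{\tilde c}$ is a nonzero element of this line. It is also a decoration of $H$. Hence $s(H)=s(W,W')$ for every $H$.

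Decorated foams span $\Hom(W,W')$, so $\Phi=s(W,W')\idd$. Multiplicativity follows by composing nonzero elements of the balanced lines.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
For each pair of equivalent objects $\ba,\bb$, choose a web $W_{\ba,\bb}\colon\ba\to\bb$, and put $\psi_W=s(W_{\ba,\bb},W)\rho_W$. Then (1) holds by Proposition~\ref{prop:scalar}.

For $V\colon\ba\to\bb$ and $U\colon\bb\to\bc$, we have
\[\psi_{UV}\simeq t(U,V)\,(1\psi_V)\circ(\psi_U1)\]
for some sign $t(U,V)$. Let $V'$ be parallel to $V$, and choose an undecorated foam $H\colon V\to V'$ with its balanced coloring $c$. This coloring extends over $1_UH$, so $1_UH_c\neq0$ by \eqref{eq:nonzero}. Applying (1) to $H_c$ and to $1_UH_c$ gives $t(U,V)=t(U,V')$. The same argument applies in the variable $U$. So $t$ is a function $t(\ba,\bb,\bc)$ of the three objects.

Associativity of stacking gives
\[t(\ba,\bb,\bc)\,t(\ba,\bc,\bd)=t(\ba,\bb,\bd)\,t(\bb,\bc,\bd).\]
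Taking $\ba=\bo$, we find $t(\bb,\bc,\bd)=t(\bo,\bb,\bc)\,t(\bo,\bc,\bd)\,t(\bo,\bb,\bd)$. Multiply $\psi_W$ by $t(\bo,\bb,\bc)$ for every $W\colon\bb\to\bc$. This preserves (1) and makes $t=1$. The map $\psi_{1_\ba}=\pm\idd$ is then idempotent, so it is the identity. The last assertion is (1) applied to $F$.
\end{proof}

\section{The flip cobordism}\label{sec:cob}

We now pass from webs to complexes. Let $C$ and $C'$ be bounded complexes of webs from $\ba$ to $\bb$, with terms $C^k$ and $C'^k$. A map $\Delta_\bb C\to C'^\dagger\Delta_\ba$ is \emph{filtered} if it sends $\Delta_\bb C^k$ into $\bigoplus_{l\ge k}(C'^l)^\dagger\Delta_\ba$ for every $k$. Its \emph{graded pieces} are its components with $l=k$, multiplied by the Koszul sign $(-1)^{kp}$ on $\Delta_\bb^pC^k$. The graded pieces of a filtered chain map are chain maps.

\begin{lem}[{cf.\ \cite{EH2}}]\label{lem:lift}
Let $f_k\colon\Delta_\bb C^k\to(C'^k)^\dagger\Delta_\ba$ be chain maps of homological degree zero with $f_{k+1}\circ(1d)\simeq(d^\dagger1)\circ f_k$. Then there is a filtered chain map whose graded pieces are homotopic to the $f_k$. It is unique up to homotopy.
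\end{lem}

\begin{proof}
In the complex of all maps $\Delta_\bb C\to C'^\dagger\Delta_\ba$, let $\mathcal F^p$ be the subcomplex of maps that raise the index $k$ by at least $p$. This is a finite filtration. For parallel webs $W$ and $W'$, Theorem~\ref{thm:planar} gives
\[\HOM(\Delta_\bb W,W'^*\Delta_\ba)\cong\Hom(W^*,W'^*),\]
which lies in homological degree zero. So $\mathrm{gr}^p=\mathcal F^p/\mathcal F^{p+1}$ has cohomology only in degree $p$, and $H^n(\mathcal F^p)=0$ for $n<p$.

In particular, $H^0(\mathcal F^1)=0$, and $H^1(\mathcal F^1)$ injects into $H^1(\mathrm{gr}^1)$. The long exact sequence now gives
\[H^0(\mathcal F^0)=\ker\bigl(H^0(\mathrm{gr}^0)\to H^1(\mathrm{gr}^1)\bigr).\]
Up to signs, the map on the right sends $(f_k)$ to $\bigl((d^\dagger1)\circ f_k-f_{k+1}\circ(1d)\bigr)$. This proves existence and uniqueness.
\end{proof}

\begin{prop}\label{prop:complexes}
For every $C$ there is a filtered homotopy equivalence $\psi_C\colon\Delta_\bb C\to C^\dagger\Delta_\ba$ with graded pieces $\psi_{C^k}$. It satisfies
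\[\psi_{C'}\circ(1g)\simeq(g^\dagger1)\circ\psi_C\]
for every degree-zero chain map $g\colon C\to C'$. It also satisfies $\psi_{C_2C_1}\simeq(1\psi_{C_1})\circ(\psi_{C_2}1)$ for stackable complexes.
\end{prop}

\begin{proof}
Existence follows from Theorem~\ref{thm:planar}(1) and Lemma~\ref{lem:lift}. The filtration is finite and the graded pieces are homotopy equivalences, so $\psi_C$ is one too. In each of the two identities, both sides are filtered. Their graded pieces are homotopic by parts (1) and (2) of Theorem~\ref{thm:planar}, respectively. So the uniqueness in Lemma~\ref{lem:lift} applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:alpha}]
The maps $\psi_{\lrb X}$ and $\rho_X$ show that $\lrb{X}^\dagger\Delta$ and $X^*\Delta$ are homotopy equivalent up to a shift. Canceling $\Delta$ gives a homogeneous equivalence $f\colon\lrb X^\dagger\to\lrb{X^*}$, with inverse $g$. Both maps commute with decorations at the boundary points, so they restrict to inverse isomorphisms of nested summands. These summands lie in homological degree $0$, so $f$ and $g$ have homological degree zero.

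The two complexes have the same term $W_0^*$ in degree $0$, with the same shift. Let $f^0,g^0\in\End(W_0^*)$ be the components there. They are nonzero and have opposite degrees. If the labels are $a\ge b$, two digon removals show that the graded rank of $\End(W_0^*)$ is
\[q^{a(N-a)+b(N-b)}\genfrac{[}{]}{0pt}{}{N-a+b}{b}^2\genfrac{[}{]}{0pt}{}{N}{a-b}\in1+q\Z[q].\]
So $f^0$ and $g^0$ are integer multiples of the identity, and $f$ has bidegree $(0,0)$. The two integers have product $1$, as we see on the nested summand. Hence one of $\pm f$ is the required map. Uniqueness and the identity $\alpha_{X^*}\circ\alpha_X^\dagger\simeq\idd$ hold up to sign by Lemma~\ref{lem:letter}, and the nested component fixes the sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The first assertions are Proposition~\ref{prop:complexes}. For a letter $E$, both $\rho_E$ and $(\alpha_E1)\circ\psi_{\lrb E}$ are homogeneous equivalences $\Delta_\bb E\to E^*\Delta_\ba$. They agree up to sign by Lemma~\ref{lem:letter}. The maps $\rho$, $\alpha$ and $\psi$ are all compatible with stacking, so
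\begin{equation}\label{eq:rhopsi}
\rho_T\simeq\pm(\alpha_T1)\circ\psi_{\lrb T}
\end{equation}
for every word $T$. If $T$ is closed, the half twists are empty and $\psi_{\lrb T}$ acts termwise. By Theorem~\ref{thm:planar}, it sends $[F]$ to $[F^\dagger]$. Thus $\rho_T\simeq\pm\eta_T$.
\end{proof}

\section{Signs}\label{sec:signs}

Fix a normalization. By Theorem~\ref{thm:local}, each colored link diagram $D$ has a sign $\epsilon(D)$ with $\rho_D\simeq\epsilon(D)\eta_D$. The sign is unique, because the nested summand is nonzero. We study how it changes under moves.

\subsection{Elementary moves}

Let $m\colon T\to T'$ be a Reidemeister move, birth, death or saddle in a disk. We also write $m$ for its chain map, and $m^*$ for the flipped move and its chain map. Let $r(m)$ be the change that $m$ causes in $r$. It is $\binom a2$ for a birth, death, saddle or Reidemeister I move of label $a$, and it is $0$ otherwise. Put
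\[\widehat m=(-1)^{r(m)}\,\alpha_{T'}\circ m^\dagger\circ\alpha_T^{-1}.\]
Then $\widehat m\simeq\zeta(m)\,m^*$ for a sign $\zeta(m)$ that depends only on the local move. For Reidemeister moves, this follows from Lemma~\ref{lem:simpletangle}. For births, deaths and saddles we have $\delta(m)=\pm\binom a2$, so $\zeta(m)=1$.

By Lemma~\ref{lem:alpha}, the operation $m\mapsto\widehat m$ is an involution, so $\zeta(m^*)=\zeta(m)$. A move and its inverse also have the same sign.

\begin{lem}\label{lem:epsilon}
If $m$ transforms a link diagram $D$ into $D'$, then $\epsilon(D')=\zeta(m)\epsilon(D)$. Consequently, the product of $\zeta$ along a sequence of moves depends only on the first and last diagrams.
\end{lem}

\begin{proof}
The definitions give $\eta_{D'}\circ m\simeq\widehat m\circ\eta_D$, and functoriality gives $\rho_{D'}\circ m\simeq m^*\circ\rho_D$. Therefore
\[\epsilon(D')\zeta(m)\,m^*\circ\eta_D\simeq\epsilon(D)\,m^*\circ\eta_D.\]
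The nested component of $m^*$ is nonzero, so the two signs agree. Planar isotopies have $\delta=0$ and preserve $r$, so they do not change $\epsilon$. For a sequence of moves in a disk, close up the diagrams in any fixed way.
\end{proof}

A Reidemeister II move has \emph{type} $(a,b)$ if its upper strand has label $a$ and its lower strand has label $b$. A Reidemeister III move has \emph{type} $(a,b,c)$ if its strands have these labels from top to bottom. The flip reverses types.

\begin{lem}\label{lem:zeta}
\begin{enumerate}[(1)]
\item We have $\zeta=1$ on Reidemeister I moves.
\item On Reidemeister II moves, $\zeta$ depends only on the type. Moreover, $\zeta(a,b)=\zeta(b,a)$ and $\zeta(a,a)=1$.
\item Suppose that $\zeta=1$ on all Reidemeister II moves with labels in $\{a,b,c\}$. Then $\zeta$ takes a single value $\zeta(a,b,c)=\zeta(c,b,a)$ on Reidemeister III moves of type $(a,b,c)$. This value is $1$ unless $a,b,c$ are distinct.
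\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $m_L$ and $m_R=m_L^*$ create a curl of a given sign on the left and on the right of a strand of label $a$. By Lemma~\ref{lem:lines}, their nested components are $x_L$ and $x_R$ times the colored birth of a circle on that side, for some $x_L,x_R\in\KK^\times$.

The one-crossing figure-eight diagram arises from $\emptyset$ by a clockwise birth followed by $m_L$. It also arises by a counterclockwise birth followed by $m_R$. These two movies are isotopic; this is move MM12 of \cite{BN}. Their nested components are $x_L$ and $x_R$ times the same pair of disks, so $x_L=x_R$.

In $\widehat{m}_L$, the factor $(-1)^{r(m_L)}$ cancels the sign in the signed reflection of the birth. Thus $\widehat m_L$ and $m_R$ have the same nested component, and $\zeta(m_L)=\zeta(m_R)=1$.

(2) There are two moves of type $(a,b)$ with parallel strands, according to the side on which the upper strand starts. The sequence $\sigma\to\sigma\sigma^{-1}\sigma\to\sigma$, which creates the upper pair of crossings and cancels the lower pair, uses each of them once. So they have the same sign, by Lemma~\ref{lem:epsilon}.

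A move with antiparallel strands has the same effect on diagrams as a birth, a parallel move of the same type, and a saddle. Namely, create a circle on the far side of one strand, push it halfway across, and join it to the other strand. So $\zeta$ depends only on the type, and $\zeta(m^*)=\zeta(m)$ gives the symmetry.

A parallel move of type $(a,a)$ is its own flip. Its nested component is a nonzero multiple of the identity of two colored strands, which is fixed by $\dagger$. Hence $\zeta(a,a)=1$.

(3) Once the heights of the strands are fixed, an oriented Reidemeister III move is determined, up to inversion, by the signs of its three crossings. Let two of the strands form a bigon, and move the third strand across it. This can be done by two Reidemeister III moves, which differ in the sign of exactly one crossing. It can also be done by canceling the bigon and creating it again on the other side. By Lemma~\ref{lem:epsilon}, the two Reidemeister III moves have the same $\zeta$. This applies to each of the three pairs of strands, so $\zeta$ depends only on the type. The symmetry follows as in (2).

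A curl of label $a$ can be moved over a strand of label $c$ by two Reidemeister II moves and one move of type $(a,a,c)$. It can also be removed and created again. Hence $\zeta(a,a,c)=1$, and by symmetry $\zeta(c,a,a)=1$.

It remains to treat type $(a,b,a)$. Take the move $m\colon\sigma_1\sigma_2\sigma_1\to\sigma_2\sigma_1\sigma_2$ of positive braids on the upward object $\ba=(a,b,a)$. Its flip is $m^{-1}$, so $\widehat m\circ m\simeq\zeta(m)\idd$. Let $W$ be the simple resolution of the source. Then $W^*$ is the simple resolution of the target.

By Lemma~\ref{lem:lines}, there is an isomorphism $u$ from the nested summand $W$ to the nested summand $1_\ba$. By the same lemma, the nested component of $m$ is $x\,(u^\dagger)^{-1}\circ u$ for some $x\in\KK^\times$. The maps $\alpha$ are the identity on simple resolutions, so the nested component of $\widehat m$ is $x\,u^{-1}\circ u^\dagger$. Therefore $\zeta(m)=x^2$. Since $-1$ is not a square in $\KK$, we get $\zeta(m)=1$.
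\end{proof}

\subsection{Changing the normalization}

\begin{lem}\label{lem:twist}
Each of the following changes turns a normalization into a normalization.
\begin{enumerate}[(1)]
\item Multiply all Reidemeister II maps of one type $(a,b)$, with $a\ne b$, by $-1$.
\item Multiply all Reidemeister III maps of one type $(a,b,c)$, with $a\neq b$ and $b\ne c$, by $-1$.
\end{enumerate}
The second change, for the type $(a,b,a)$, reverses $\epsilon$ on the positive Hopf link labeled $a,b$.
\end{lem}

\begin{proof}
Let $n(T)$ be the number of negative crossings of $T$ in which $a$ passes over $b$. The first change multiplies the map of every movie $T\to T'$ by $(-1)^{n(T)+n(T')}$, so it preserves functoriality.

For the second change, we need the parity of the number of triple points of type $(a,b,c)$ to be preserved by movie moves. This is the familiar invariance of triple linking numbers \cite{CJKLS}. Indeed, in every movie move of \cite{CS} but one, each triple of sheets meets with the same parity on both sides. The exception pushes a branch point through a sheet. There, the two sheets at the branch point have the same label and are adjacent in height, so the triple point has a type that we have excluded.

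For the last assertion, draw the Hopf link as the closure of a $(1,1)$-tangle. In this tangle, a straight strand of label $a$ runs along the axis and a circle of label $b$ encircles it, with two crossings. The flip is isotopic to the following movie. First rotate the tangle in place. Then swing the closing arc across the tangle to the other side.

The first part involves only one sheet of label $a$, so it has no triple point of type $(a,b,a)$. In the second part, the closing arc passes each of the two crossings once, either above both or below both. At one crossing $a$ is over $b$, and at the other $b$ is over $a$. So exactly one triple point has type $(a,b,a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) The first assertion is part of Theorem~\ref{thm:local}. By Lemma~\ref{lem:zeta}, $\zeta=1$ on all moves that involve a single label. A link with a single label bounds an oriented surface with that label, so such moves connect its diagram to $\emptyset$. Since $\epsilon(\emptyset)=1$, Lemma~\ref{lem:epsilon} gives $\epsilon(D)=1$.

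(2) We change the given normalization in three rounds, using Lemma~\ref{lem:twist}.

First, for each $a<b$ with $\zeta(a,b)=-1$, negate the Reidemeister II maps of type $(a,b)$. The flipped maps have type $(b,a)$ and are unchanged. So $\zeta$ becomes $1$ on all Reidemeister II moves.

Second, for each triple of distinct labels with $a<c$ and $\zeta(a,b,c)=-1$, negate the Reidemeister III maps of type $(a,b,c)$. By Lemma~\ref{lem:zeta}, we now have $\zeta=1$ on all moves.

Third, let $H_{a,b}$ be the positive Hopf link labeled $a,b$. For each $a<b$ with $\epsilon(H_{a,b})=-1$, negate the maps of type $(a,b,a)$. This type is its own reverse, so $\zeta$ is unchanged. Hopf links with other pairs of labels are unaffected. Together with (1), we obtain $\epsilon(H_{a,b})=1$ for all $a$ and $b$.

By Lemma~\ref{lem:epsilon}, $\epsilon$ is now invariant under Reidemeister moves, births, deaths and saddles. It is multiplicative under disjoint union of diagrams stacked along the axis, because $\rho$ and $\eta$ are then tensor products.

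Let $D_+$ and $D_-$ differ in the sign of one crossing, with labels $a,b$. Two saddles joining $H_{a,b}$ to the two strands of this crossing insert a positive full twist. So $D_+$ is obtained from $D_-\sqcup H_{a,b}$ by moves, and $\epsilon(D_+)=\epsilon(D_-)$. Crossing changes turn any link into an unlink, and deaths remove the unlink. Hence $\epsilon(D)=1$ for all $D$.

(3) Start from the normalization in (2), and negate the maps of type $(a,b,a)$.
\end{proof}

\section{The sweep-around move and involutive links}\label{sec:app}

We use the normalization constructed above, for which $\zeta=1$ and $\epsilon=1$.

\begin{proof}[Proof of Corollary~\ref{cor:sweep}]
Let $T$ be a $(1,1)$-tangle with its ends on the axis, and let $D$ be its closure. The sweep-around movie is isotopic to the full rotation of $D$ about the axis, followed by the inverse full rotation of $T$ alone. The first factor induces
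\[\rho_{D^*}\circ\rho_D\simeq\eta_{D^*}\circ\eta_D\simeq\idd.\]
It remains to show that $\rho_{T^*}\circ\rho_T\simeq\idd$.

The half twist on one strand is trivial. So \eqref{eq:rhopsi} reads
\[\rho_T\simeq\epsilon(T)(-1)^{r(T)}\,\alpha_T\circ\psi_{\lrb T}\]
for a sign $\epsilon(T)$. By the naturality of $\psi$, the proof of Lemma~\ref{lem:epsilon} applies to Reidemeister moves of $T$. The diagrams $T$ and $T^*$ are related by such moves, so $\epsilon(T)=\epsilon(T^*)$. Also $r(T)=r(T^*)$. Naturality and Lemma~\ref{lem:alpha} now give
\[\rho_{T^*}\circ\rho_T\simeq\alpha_{T^*}\circ\alpha_T^\dagger\circ\psi_{\lrb T^\dagger}\circ\psi_{\lrb T}\simeq\psi_{\lrb T^\dagger}\circ\psi_{\lrb T}.\]

The last map acts on each resolution $W$ by $z_W=\psi_{W^*}\circ\psi_W$. By Theorem~\ref{thm:planar}, the maps $z_W$ commute with all foams, and $z$ is the identity on the straight strand. Every coloring $c$ of $W$ has the same color at its two ends. So by Lemma~\ref{lem:lines}, $e_c$ factors through the straight strand, and $z_We_c=e_c$. Summing over $c$ gives $z_W=\idd$ over $\KK$. Since $\End(W)$ is free, the same holds over $R$.
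\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:involutive}]
Let $K_s$, for $s\in[0,1]$, be the isotopy, with $K_s$ symmetric about the axis $\ell_s$. Rotating $K_s$ by the angle $\pi t$ about $\ell_s$, for $t\in[0,1]$, gives a square of colored links. Orient the axes so that the side $s=0$ is the flip of $D_t$. The side $s=1$ is a planar rotation of $D_i$, which induces $\gamma_*$. The sides $t=0$ and $t=1$ induce $\varphi$ and $\varphi^\tau$. Functoriality gives $\varphi^\tau\circ\rho\simeq\gamma_*\circ\varphi$, and $\rho\simeq\eta$ by Theorem~\ref{thm:main}(2).
\end{proof}

\end{document}
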